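# Sharp instability above the Moser–Trudinger threshold for the Schrödinger equation on $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far apart an infinitesimal change of the data can drive two solutions of $i\partial_tu+\Delta u=(e^{4\pi|u|^2}-1)u$ on $\mathbb R^2$ with Hamiltonian at most $E$. Measured by the $L^2$ norm of the gradient, the answer is $2\sqrt{(E-1)_+}$. In particular, the flow fails to be uniformly continuous at every level $E>1$, which settles a question left open by Colliander, Ibrahim, Majdoub and Masmoudi. At the level $E=1$ the flow is uniformly continuous in $H^1$, but not Hölder continuous of order $1/2$.

## 1. Introduction and main results

The inequality of Trudinger [Tr] and Moser [Mo] says that $e^{4\pi|u|^2}$ has uniformly bounded integral when $u$ is supported in a fixed disc of $\mathbb R^2$ and $\|\nabla u\|_2\le1$, and that $4\pi$ is the largest such constant. The corresponding energy-critical Schrödinger equation is
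$$i\partial_tu+\Delta u=f(u),\qquad f(z)=(e^{4\pi|z|^2}-1)z.\tag{1}$$
Its solutions conserve the $L^2$ norm and the Hamiltonian
$$H(u)=\int_{\mathbb R^2}\big(|\nabla u|^2+G(u)\big)dx,\qquad G(z)=\frac{e^{4\pi|z|^2}-1-4\pi|z|^2}{4\pi}.$$

Colliander, Ibrahim, Majdoub and Masmoudi [CIMM] proved that every $u_0\in H^1$ with $H(u_0)\le1$ generates a unique solution in $C(\mathbb R;H^1)$, and that this solution keeps any higher Sobolev regularity of $u_0$. They called the data subcritical, critical or supercritical according as $H<1$, $H=1$ or $H>1$, and their notion of well-posedness includes uniform continuity of the flow.

In the supercritical regime they constructed pairs of data whose distance in $H^1$ tends to $0$ and whose solutions separate. The Hamiltonians of those data are unbounded, however. The case of slightly supercritical data was explicitly left open [CIMM, Theorem 1.18 and the remark after it]. Thus it was not known whether uniform continuity is lost at the level $1$, or at any finite level.

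We show that it is lost exactly above the level $1$, and we compute the size of the defect. By a *smooth solution* on an interval $I$ we mean one that belongs to $C(I;H^k)$ for every $k$. Data in $\bigcap_kH^k$ generate a unique smooth solution, which can be continued as long as it stays bounded [Cz].

Fix $E,M,T>0$, and call a smooth solution *admissible* if $H(u)\le E$ and $\|u\|_2\le M$. Define
$$\omega(E,\delta)=\sup\|\nabla u(t)-\nabla v(t)\|_2,$$
where the supremum is over all $t\in[0,T]$ and all admissible $u,v$ on $[0,t]$ with $\|u(0)-v(0)\|_{H^1}\le\delta$.

**Theorem 1.** *For all $E,M,T>0$,*
$$\lim_{\delta\to0}\omega(E,\delta)=2\sqrt{(E-1)_+}.\tag{2}$$
*If $E>1$, there are admissible solutions $u_k,v_k$ with data in $C_c^\infty(\{|x|<2\})$, and times $t_k\to0$, such that*
$$\|u_k(0)-v_k(0)\|_{H^1}\to0,\qquad\|\nabla u_k(t_k)-\nabla v_k(t_k)\|_2\to2\sqrt{E-1}.$$

The trivial bound for $\omega$ is $2\sqrt E$, so (2) says that exactly one unit of energy is protected from the instability. Two nearby solutions can separate only after they concentrate like a Moser function, which costs one unit of energy. We prove that this part of each solution then follows the linear flow, whatever the rest of the solution does. The remaining energy $E-1$ can be carried by a fast wave, whose sign can be reversed by an arbitrarily small change in the height of the Moser function.

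At the threshold itself we obtain the following result.

**Theorem 2.** *The flow of (1) is uniformly continuous from $\{u_0\in H^1:H(u_0)\le1,\ \|u_0\|_2\le M\}$ into $C([0,T];H^1)$. However, there is $c>0$ such that for all small $\delta$*
$$\omega(1,\delta)\ge c\sqrt{\delta\log(1/\delta)}.\tag{3}$$

No symmetry is assumed in either theorem. The upper bound in (2) is an a priori estimate, valid for as long as both solutions exist. We do not determine the exact modulus of continuity at $E=1$.

Equation (1) was first solved for small data by Nakamura and Ozawa [NO]. The local theory in [CIMM] gives uniform continuity when $\|\nabla u_0\|_2$ stays away from $1$, a condition which is not uniform on $\{H\le1\}$. For the equation without the cubic term, scattering was proved by Ibrahim, Majdoub, Masmoudi and Nakanishi [IMMN] when $H<1$, and by Bahouri, Ibrahim and Perelman [BIP] for radial solutions with $H=1$. The latter work relies on the description of concentration by Moser functions in [BMM]. A probabilistic theory on compact surfaces is developed in [LMS].

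The closest earlier result concerns the Klein–Gordon equation with exponential nonlinearity. Ibrahim, Majdoub and Masmoudi [IMM] proved that its flow is not uniformly continuous at any energy above the threshold, with a lower bound for the separation but no matching upper bound. They use Moser functions with a flat top, on which finite speed of propagation reduces the equation to an ODE. We borrow the flat top, but that reduction is not available for (1).

Instability through a difference of nonlinear phases is a familiar mechanism [CCT], [Ca], and the Wiener algebra is a standard setting for the approximation we need (see [CDS]). In our examples the phase that matters is that of a wave riding on the Moser function.

The upper bounds rest on a virial inequality of Morawetz type [LS], whose weight is built from the solution at each frequency. That idea comes from the interaction Morawetz estimates of [CKSTT], whose planar versions are in [CGT] and [PV].

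The paper is arranged as follows.

- *Section 2.* We state a persistence theorem and a stability theorem, valid at every energy (Theorems 3 and 4).
- *Section 3.* Preliminary lemmas, and the virial estimate (Proposition 7).
- *Sections 4 and 5.* Proofs of Theorems 3 and 4.
- *Section 6.* Proof of the upper bounds in Theorems 1 and 2.
- *Section 7.* Proof of the sharpness statements.

## 2. Persistence and stability at arbitrary energy

For integers $j\ge0$ put
$$r_j=e^{-j},\qquad P_j=e^{r_j^2\Delta},\qquad a_j=\sqrt{j/2\pi}.$$
The operator $P_j$ is convolution with a Gaussian probability density of width comparable to $r_j$. Since $e^{4\pi a_j^2}=r_j^{-2}$, the number $a_j$ is the critical height at the scale $r_j$.

Throughout Sections 2–6, constants may depend on $E,M,T$. The first result says that a concentration at the scale $r_J$ is transported by the linear flow, provided that the scales just coarser than $r_J$ are below the critical height.

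**Theorem 3.** *Given $\theta\in(0,1)$ and $\sigma>0$, there is $J_0$ with the following property. If $J\ge J_0$, if $u$ is admissible on $[0,t]$ with $t\le T$, and if*
$$\|P_ju(0)\|_\infty\le\theta a_j\qquad\text{for }J^{1/4}\le j<J,\tag{4}$$
*then*
$$\big\|(P_J-P_0)\big(e^{-it\Delta}u(t)-u(0)\big)\big\|_\infty\le\sigma a_J.$$

Condition (4) involves only the initial time, and places no restriction on scales finer than $r_J$. The second result covers the time before any concentration occurs.

**Theorem 4.** *Given $\theta\in(0,1)$ and $j_0\ge1$, there are $\delta_0,C_0>0$ with the following property. Let $u,v$ be admissible on $[0,t]$, with $t\le T$, and suppose that*
$$\|P_ju(s)\|_\infty\le\theta a_j\qquad\text{for }j\ge j_0,\ 0\le s\le t.\tag{5}$$
*If $\|u(0)-v(0)\|_{H^1}\le\delta_0$, then $\|u(s)-v(s)\|_{H^1}\le C_0\|u(0)-v(0)\|_{H^1}$ on $[0,t]$.*

## 3. Proof of Theorem 3: overview and preliminary lemmas

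By Duhamel's formula and the dispersive estimate, we must bound $\int(s+r_J^2)^{-1}\|f(u(s))\|_1\,ds$, apart from contributions of moderate values of $u$. There are about $J$ time scales $r_n^2$ in this integral, and we need the bound $o(\sqrt J)$. It is therefore enough to show that the large values of $u$ contribute $o(n^{-1/2})$ to the time average of $\|f(u)\|_1$ over $[0,r_n^2]$. This section proves that estimate.

The function $G$ is convex, with $dG(z)[w]=2\operatorname{Re}(\overline{f(z)}w)$, and
$$2\pi|z|^4\le G(z)\le C|f(z)|,\qquad|f(z)|=4\pi|z|\big(|z|^2+G(z)\big).$$
Since $\|w\|_3^3\le\|w\|_2\|w\|_4^2$, it follows that if $H(w)\le E$, $\|w\|_2\le M$ and $\lambda\ge1$, then
$$\int_{|w|\le\lambda}|f(w)|\le C\lambda\Big(\int G(w)\Big)^{1/2}.\tag{6}$$

Write $P_{j+1}-P_j=P_{j+2}Q_j$, where
$$Q_j=e^{(r_{j+1}^2-r_{j+2}^2)\Delta}-e^{(r_j^2-r_{j+2}^2)\Delta}.$$
For $w\in H^1$ put
$$d_j=r_j^{-2}\|w-P_jw\|_2^2,\qquad e_j=r_j^{-2}\|Q_jw\|_2^2.$$
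We will use the standard bound $\|w-P_jw\|_p\le Cr_j\|\nabla w\|_p$ for $p=2,4$.

**Lemma 5.** *Let $w\in H^1$.*

(a) *We have $\sum_jd_j\le C\|\nabla w\|_2^2$, $\ e_j\le d_j$, $\ \|\nabla Q_jw\|_2\le Cd_j^{1/2}$, and $\|(P_{j+1}-P_j)w\|_\infty\le Ce_j^{1/2}$.*

(b) *For each $j$ and $x_0$ there is $\phi$, independent of $w$, with $\|\nabla\phi\|_2\le a_j$ and $(P_j-P_0)w(x_0)=\langle\nabla w,\nabla\phi\rangle$. Moreover $\|P_0w\|_\infty\le\|w\|_2$, and $\|P_jw\|_\infty\le4a_j\|w\|_{H^1}$ for $j\ge1$.*

(c) *If $H(w)\le E$, then $\|P_jw\|_\infty\le a_j+C$.*

**Proof.** The symbol of $Q_j$ lies between $0$ and $e^{-cr_j^2|\xi|^2}(1-e^{-r_j^2|\xi|^2})$, and
$$\sum_jr_j^{-2}(1-e^{-r_j^2|\xi|^2})^2\le C|\xi|^2.$$
Together with $\|P_{j+2}\|_{L^2\to L^\infty}\le Cr_j^{-1}$, this gives (a).

For (b) take $\hat\phi(\xi)=e^{-ix_0\cdot\xi}|\xi|^{-2}(e^{-r_j^2|\xi|^2}-e^{-|\xi|^2})$. By Frullani's integral,
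$$\|\nabla\phi\|_2^2=\frac1{4\pi}\log\frac{(1+r_j^2)^2}{4r_j^2}\le a_j^2.$$
The bound for $P_0$ follows from Cauchy–Schwarz, and the last bound follows from these two.

For (c), Jensen's inequality gives $G(P_jw)\le P_j(G(w))\le E/(4\pi r_j^2)$. ///

The next lemma is a form of local conservation of mass, as used in [B].

**Lemma 6.** *If $u$ is admissible on $I$, and $t,t'\in I$ satisfy $|t-t'|\le r_j^2$, then $|P_ju(t,x)|\le|P_ju(t',x)|+C$ for all $x$.*

**Proof.** Let $k$ be the kernel of $P_j$ and put $N=P_j|u|^2$. The Gaussian Poincaré inequality gives
$$0\le N-|P_ju|^2\le2r_j^2P_j|\nabla u|^2\le C.$$
We have $\partial_t|u|^2=-2\operatorname{div}\operatorname{Im}(\bar u\nabla u)$ and $|\nabla k|^2/k\le Cr_j^{-4}$. By Cauchy–Schwarz, $|\partial_tN|\le Cr_j^{-2}N^{1/2}$. Hence $(1+N)^{1/2}$ changes by at most $C$ between $t'$ and $t$. ///

From now on put $K_n=a_n/\sqrt8$, so that $e^{4\pi K_n^2}=e^{n/4}$. Double integrals are taken over subsets of $I\times\mathbb R^2$.

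**Proposition 7.** *Given $\epsilon\in(0,1/4)$ and $\sigma>0$, the following holds for all sufficiently large $n$. Let $u$ be admissible on an interval $I$ with $|I|\le r_n^2$. Let $\lambda\ge a_n/2$, and suppose that $\|P_nu(t)\|_\infty\le(1-3\epsilon)\lambda$ on $I$. Then*
$$\iint_{|u|>\lambda}|f(u)|\le\frac{\sigma r_n^2}{\sqrt n}+\iint_{K_n<|u|\le\lambda}|f(u)|.\tag{7}$$

**Proof.** Write $f$ for $f(u)$, and $d_j,e_j$ for the quantities associated with $u(t)$. Let $\eta\in(0,1)$ be a parameter to be chosen at the end. The constants $C,c$ below do not depend on $\eta$, $\epsilon$, $n$ or $\lambda$.

*Step 1: the size of the source.* Put
$$\Phi(t)=e^{-n/4}+\int_{|u|>K_n}|f|\,dx.$$
On $\{|u|\le K_n\}$ we have $|f|\le Ce^{n/4}|u|^{3/2}$, so this part of $f$ has $L^{4/3}$ norm at most $Ce^{n/4}$. Consequently, for $j\ge n$ and any function $g$,
$$\int|g||f|\le C\big(\|g\|_\infty+r_j^{-1/2}\|g\|_4\big)\Phi,\qquad\|P_jf\|_2+\|Q_jf\|_2\le Cr_j^{-1}\Phi.\tag{8}$$

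*Step 2: the weights.* For $j\ge n$ define
$$v_j=u-P_ju,\qquad z_j=Q_ju,\qquad\beta_j=\frac\eta{\eta+e_j},\qquad\mu_j=\beta_jr_j^{-2}|z_j|^2.$$
The mass $m_j=\int\mu_j=\beta_je_j$ satisfies $m_j\le\min(\eta,d_j)$. With $A(x)=(1+|x|^2)^{1/2}$, set
$$X_j(x)=r_j\int(\nabla A)\Big(\frac{x-y}{r_j}\Big)\mu_j(y)\,dy,\qquad W_j=\operatorname{div}X_j.$$
The function $A$ is convex, and $\Delta A$ is comparable to $1/A$. Hence $DX_j$ is symmetric and nonnegative, $W_j\ge0$, and
$$\|X_j\|_\infty\le r_jm_j,\qquad\|W_j\|_\infty+r_j^{-1/2}\|W_j\|_4+r_j^2\|\Delta W_j\|_\infty\le Cm_j.\tag{9}$$
The kernel of $P_{j+2}$ is at most $Cr_j^{-2}(\Delta A)(\cdot/r_j)$. Therefore
$$\beta_j|P_{j+1}u-P_ju|^2\le\beta_jP_{j+2}|z_j|^2\le CW_j.\tag{10}$$

To estimate $\partial_tX_j$, we use
$$\partial_t|z_j|^2=-2\operatorname{div}\operatorname{Im}(\bar z_j\nabla z_j)+2\operatorname{Im}(\bar z_jQ_jf).$$
By (8), $\|\bar z_jQ_jf\|_1\le Ce_j^{1/2}\Phi$, and thus
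$$|\beta_j'|e_j\le|e_j'|\le Cr_j^{-2}e_j^{1/2}\Phi.$$
Since $\beta_je_j^{1/2}\le\sqrt\eta$, Lemma 5(a) also gives $\beta_j\|\bar z_j\nabla z_j\|_1\le C\sqrt\eta\,r_jd_j^{1/2}$. Integrating the divergence term by parts, we obtain
$$\|\partial_tX_j\|_\infty\le Cr_j^{-1}d_j^{1/2}(\Phi+\sqrt\eta).\tag{11}$$

*Step 3: the virial inequality.* Let
$$V_j(t)=\int X_j\cdot\operatorname{Im}(\bar v_j\nabla v_j)\,dx.$$
We have $\|v_j\|_2=r_jd_j^{1/2}$, $\|\nabla v_j\|_2\le C$ and $m_j\le\sqrt{\eta d_j}$. Hence $|V_j|\le C\sqrt\eta\,r_j^2d_j$.

The function $v_j$ solves $i\partial_tv_j+\Delta v_j=F_j$, where $F_j=f-P_jf$. The usual virial computation gives
$$\begin{aligned}V_j'={}&2\int\operatorname{Re}\big(\nabla\bar v_j\cdot DX_j\,\nabla v_j\big)-\frac12\int\Delta W_j\,|v_j|^2+\int\partial_tX_j\cdot\operatorname{Im}(\bar v_j\nabla v_j)\\&+\operatorname{Re}\int\bar F_j\,\big(2X_j\cdot\nabla v_j+W_jv_j\big).\end{aligned}$$
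The first term is nonnegative. By (9) and (11), the second and third are $O\big(d_j(\Phi+\sqrt\eta)\big)$.

In the last term, the contribution of $P_jf$ is $O(m_j\Phi)$, by (8), (9) and Cauchy–Schwarz. The contribution of $f$ equals
$$-\int W_jG(u)-2\operatorname{Re}\int\bar f\,X_j\cdot\nabla P_ju+\int W_j\operatorname{Re}\big(\bar f\,(u-P_ju)\big).\tag{12}$$
The first two terms in (12) are $O(m_j\Phi)$. This follows from (8), (9), the bound $G\le C|f|$, and
$$\|\nabla P_ju\|_\infty+r_j^{-1/2}\|\nabla P_ju\|_4\le Cr_j^{-1}.$$

For the third term we use the inequality
$$\operatorname{Re}\big(\overline{f(z)}(z-w)\big)\ge|f(z)|\,(|z|-|w|)_+-G(w),\qquad z,w\in\mathbb C.$$
It is immediate when $|z|\ge|w|$, and it follows from the convexity of $G$ otherwise. By Jensen's inequality and (8),
$$\int W_jG(P_ju)\le\int(P_jW_j)\,G(u)\le Cm_j\Phi.$$

Altogether,
$$V_j'\ge\int W_j|f|\,(|u|-|P_ju|)_+\,dx-Cd_j(\Phi+\sqrt\eta).$$
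We integrate over $I$ and sum over $j\ge n$, using $\sum_jd_j\le C$. This yields
$$\iint|f|\,\Sigma\le C\sqrt\eta\,r_n^2+C\int_I\Phi\,dt,\qquad\Sigma:=\sum_{j\ge n}W_j\,(|u|-|P_ju|)_+.\tag{13}$$

*Step 4: a lower bound for $\Sigma$.* Consider a point $(t,x)$ with $\Lambda:=|u(t,x)|>\lambda$. Let $l$ be the integer with $l-1\le\Lambda<l$, and put $N_l=\lceil8\pi l^2\rceil$. Then $N_l>8\pi\lambda^2\ge n$.

Call the point *exceptional* if $|u-P_{N_l}u|(t,x)>1$. For fixed $t$ and $l$, the exceptional points form a set of measure at most $Cr_{N_l}^2\le Ce^{-16\pi l^2}$. The integral of $|f|$ over all exceptional points at time $t$ is therefore at most
$$C\sum_{l>\lambda}l\,e^{-12\pi l^2}\le Ce^{-n}.\tag{14}$$

Suppose that the point is not exceptional and that $n$ is large. There is then a first index $N>n$ with $|P_Nu(t,x)|\ge(1-\epsilon)\Lambda$, and $N\le N_l\le C\Lambda^2$. For $n\le j<N$ we have $|u|-|P_ju|\ge\epsilon\Lambda$ at this point. Since $|P_nu|\le(1-3\epsilon)\Lambda$, the increments $D_j=|P_{j+1}u-P_ju|(t,x)$ satisfy
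$$\sum_{n\le j<N}D_j\ge2\epsilon\Lambda.$$

By Lemma 5(a), the indices with $e_j>\eta$ contribute at most $C\eta^{-1/2}\sum_je_j\le C\eta^{-1/2}$ to this sum. This is less than $\epsilon\Lambda$ if $n$ is large in terms of $\eta$ and $\epsilon$. For the other indices $\beta_j\ge1/2$, so (10) and Cauchy–Schwarz give
$$\sum_{n\le j<N}W_j(t,x)\ge c\,\frac{(\epsilon\Lambda)^2}N\ge c\epsilon^2.$$
Thus $\Sigma(t,x)\ge c\epsilon^3\Lambda\ge c\epsilon^3\sqrt n$.

*Step 5: conclusion.* Let $Y$ and $Z$ be the integrals on the left and on the right of (7). Both are finite, since $u$ is smooth. By (13), (14) and Step 4,
$$Y\le Ce^{-n}r_n^2+\frac C{\epsilon^3\sqrt n}\Big((\sqrt\eta+e^{-n/4})r_n^2+Y+Z\Big).$$
Choose $\eta$ so that $C\epsilon^{-3}\sqrt\eta\le\sigma/4$, and then take $n$ large. This gives (7). ///

**Corollary 8.** *Let $u$ be admissible on $I=[t_0,t_1]$, with $|I|\le r_n^2$.*

(a) *If $n$ is sufficiently large, then*
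$$\int_I\|f(u)\|_1\,dt\le r_n^2\Big(n^{-1/2}+C\sqrt n\,\sup_I\|G(u)\|_1^{1/2}\Big).$$

(b) *Let $\theta\in(0,1)$ and $\sigma>0$. If $n$ is sufficiently large in terms of $\theta$ and $\sigma$, and $\|P_ju(t_0)\|_\infty\le\theta a_j$ for $\lfloor n/8\rfloor\le j\le n$, then*
$$\iint_{|u|>K_n}|f(u)|\le\frac{\sigma r_n^2}{\sqrt n}.$$

**Proof.** (a) By Lemma 5(c), Proposition 7 applies with $\lambda=2a_n$, $\epsilon=1/12$ and $\sigma=1$. Now use (6).

(b) We may assume that $\theta\ge1/2$. Fix $\theta<\theta_1<\theta_2<1$. By Lemma 6, we have $\|P_ju\|_\infty\le\theta_1a_j$ throughout $I$ for $\lfloor n/8\rfloor\le j\le n$. Hence Proposition 7 applies with $\lambda=\theta_2a_n$, $1-3\epsilon=\theta_1/\theta_2$, and $\sigma/2$ in place of $\sigma$.

At each time, the set $\{K_n<|u|\le\lambda\}$ is covered by the sets
$$\{\theta_2a_j<|u|\le\theta_2a_{j+1}\},\qquad\lfloor n/8\rfloor\le j<n.$$
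On the $j$-th set we have $|u-P_ju|\ge1$, so its measure is at most $Ce^{-2j}$. There $|f(u)|\le C\sqrt j\,e^{2\theta_2^2j}$. The integral on the right of (7) is therefore $O(e^{-cn}r_n^2)$, with $c>0$ depending on $\theta_2$, and (b) follows. ///

## 4. Proof of Theorem 3

Put $R(s)=(P_J-P_0)e^{-is\Delta}$. By Duhamel's formula, the quantity to be estimated is at most
$$\int_0^t\|R(s)f(u(s))\|_\infty\,ds.\tag{15}$$
The explicit Gaussian kernel and Lemma 5(b) give
$$\|R(s)g\|_\infty\le\frac C{s+r_J^2}\|g\|_1,\qquad\|R(s)g\|_\infty\le a_J\|\nabla g\|_2.\tag{16}$$
Let $n_1=8\lceil J^{1/4}\rceil$. All time intervals below are intersected with $[0,t]$.

*Long times.* On the interval $[kr_{n_1}^2,(k+1)r_{n_1}^2]$, with $k\ge1$, the first bound in (16) and Corollary 8(a) give a contribution of at most $C\sqrt{n_1}/k$. Summing over $k\le Tr_{n_1}^{-2}$, we find that the times $s\ge r_{n_1}^2$ contribute at most $Cn_1^{3/2}\le CJ^{3/8}$ to (15).

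*Short times.* Cover $[0,r_{n_1}^2]$ by the intervals $I_n=[r_{n+1}^2,r_n^2]$, for $n_1\le n\le J-2$, together with $I_{J-1}=[0,r_{J-1}^2]$. On $I_n$ we have $s+r_J^2\ge e^{-2}r_n^2$. Put
$$g_n=f(u)\min\big(1,(K_n+1-|u|)_+\big).$$
Then $|f(u)-g_n|\le|f(u)|\,1_{\{|u|>K_n\}}$, and
$$\|\nabla g_n\|_2\le C(1+K_n)^2e^{4\pi(K_n+1)^2}\le Ce^{n/2}.$$

Since $\lfloor n/8\rfloor\ge J^{1/4}$ and $n<J$, hypothesis (4) allows us to apply Corollary 8(b) on $[0,r_n^2]$. Use the first bound in (16) for $f(u)-g_n$ and the second for $g_n$. The contribution of $I_n$ to (15) is then at most
$$C\sigma n^{-1/2}+Ca_Je^{-3n/2}.$$

Summing over $n$, we find that (15) is at most
$$CJ^{3/8}+C\sigma\sqrt J+Ca_Je^{-n_1}.$$
For large $J$ this is at most $C\sigma a_J$, with $C$ independent of $\sigma$. As $\sigma$ is arbitrary, the theorem follows. ///

## 5. Proof of Theorem 4

We follow the Strichartz argument of [CIMM], with (5) replacing the smallness of the gradient. Fix $\theta<\theta_1<\theta_2<1$ and an exponent $2<q<2/\theta_2^2$. Assume first that both $u$ and $v$ satisfy (5) with $\theta_1$ in place of $\theta$.

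For an interval $I=[t_0,t_1]\subset[0,t]$, put
$$\|w\|_{S(I)}=\|w\|_{L^\infty(I;H^1)}+\|w\|_{L^4(I;W^{1,4})}.$$
Strichartz's estimate [Cz] states that
$$\|w\|_{S(I)}\le C\|w(t_0)\|_{H^1}+C\|(i\partial_t+\Delta)w\|_{L^{4/3}(I;W^{1,4/3})}.\tag{17}$$
Let $F(z)=|z|(1+|z|^2)e^{4\pi|z|^2}$, so that $|Df|+|D^2f|\le CF$.

For large $j$, we have $|u-P_ju|\ge1$ on the subset of $I\times\mathbb R^2$ where $\theta_2a_j<|u|\le\theta_2a_{j+1}$. This set therefore has measure at most $Ce^{-4j}\|u\|_{S(I)}^4$. On it, $F(u)^p\le Cj^{3q/2}e^{2q\theta_2^2j}$ for $p=2,q$.

Since $2q\theta_2^2<4$, we may sum over $j\ge N$. Where $|u|\le\theta_2a_N$ we use $F(u)^p\le C_N|u|^2$. Thus
$$\|F(u)\|_{L^p(I\times\mathbb R^2)}^p\le C_N|I|+\epsilon_N\|u\|_{S(I)}^4,\qquad p=2,q,\tag{18}$$
where $\epsilon_N\to0$ as $N\to\infty$.

By (17) and Hölder's inequality,
$$\|u\|_{S(I)}\le C+C\|F(u)\|_{L^2(I\times\mathbb R^2)}\|u\|_{S(I)}.$$
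Let $\kappa>0$ be small. Choose $N$ large and then $\tau\le1$ small. A continuity argument based on (18) shows that whenever $|I|\le\tau$, we have $\|u\|_{S(I)}\le C$, and the $L^2$ and $L^q$ norms of $F(u)$ on $I\times\mathbb R^2$ are at most $\kappa$. The same holds for $v$.

For $w=u-v$ we have
$$|f(u)-f(v)|+|\nabla(f(u)-f(v))|\le C\big(F(u)+F(v)\big)\big(|w|+|\nabla w|+|w||\nabla v|\big).$$
Define $\rho\in(2,\infty)$ by $1/\rho=1/2-1/q$. Sobolev's inequality gives $\|w\|_{L^\rho(I\times\mathbb R^2)}\le C\|w\|_{S(I)}$. Since $\frac34=\frac12+\frac14=\frac1q+\frac1\rho+\frac14$, estimate (17) yields
$$\|w\|_{S(I)}\le C\|w(t_0)\|_{H^1}+C\kappa\|w\|_{S(I)}.$$
For small $\kappa$ the last term is absorbed. Iterating over at most $1+T/\tau$ intervals gives the desired bound, with some constant $C_0$.

It remains to remove the assumption on $v$. By Lemma 5(b), it holds as long as $\|u-v\|_{H^1}\le(\theta_1-\theta)/4$. If $C_0\delta_0\le(\theta_1-\theta)/8$, with $C_0\ge1$, then by continuity this remains true on all of $[0,t]$. ///

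## 6. Proof of the upper bounds in Theorems 1 and 2

To apply Theorem 3 we need a concentration scale with no other concentration scale just before it.

**Lemma 9.** *For every $J_0$ there is $j_0$ with the following property. Let $H(w)\le E$ and $\theta\in[1/2,1)$, and put*
$$\mathcal S=\{j\ge1:\|P_jw\|_\infty\ge\theta a_j\}.$$
*If $\mathcal S$ has an element $j\ge j_0$, then it has an element $J\ge J_0$ such that $\mathcal S\cap[J^{1/4},J)=\emptyset$.*

**Proof.** We may take $J_0$ large. If $j\in\mathcal S$ and $j\ge J_0$, then Lemma 5(a) and (c) give
$$\frac{a_j}4\le\|P_jw-P_{\lceil j^{1/4}\rceil}w\|_\infty\le C\sqrt j\Big(\sum_{j^{1/4}\le i<j}d_i\Big)^{1/2}.$$
Hence the last sum is at least some $c>0$.

Suppose that no $J$ as in the statement exists. If $J_0\le X\le j_0$, let $J$ be the least element of $\mathcal S$ with $J\ge X$. There is an element of $\mathcal S$ in $[J^{1/4},J)$, and it is smaller than $X$. Thus $J<X^4$, and so
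$$\sum_{X^{1/4}\le i<X^4}d_i\ge c.$$
For $X=J_0^{16^k}$, $k=0,1,\dots$, these ranges of $i$ are disjoint. If $j_0$ is large enough, this contradicts $\sum_id_i\le C$. ///

**The upper bound in (2).** Fix $\theta\in(1/2,1)$ and $\sigma\in(0,1)$, and put $\theta_1=(1+\theta)/2$. Take $J_0$ from Theorem 3, applied with $\theta_1$ and $\sigma$, and enlarge it so that $M\le\sigma a_{J_0}$. Take $j_0$ from Lemma 9, and then $\delta_0,C_0$ from Theorem 4, applied with $\theta$ and $j_0$.

Let $u,v$ be admissible on $[0,t]$, with $\|u(0)-v(0)\|_{H^1}\le\delta$. We assume that $\delta\le\delta_0$ and that $C_0\delta\le\min(\sigma,(\theta_1-\theta)/4)$.

If (5) holds on $[0,t]$, then $\|u(t)-v(t)\|_{H^1}\le C_0\delta$. Otherwise, let $t_*$ be the first time at which $\|P_ju(t_*)\|_\infty\ge\theta a_j$ for some $j\ge j_0$. This time exists because $u$ is bounded, so that only finitely many $j$ are involved. By Theorem 4, or trivially if $t_*=0$,
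$$\|u(t_*)-v(t_*)\|_{H^1}\le C_0\delta.\tag{19}$$

Lemma 9 provides $J\ge J_0$ and $x_0$ such that $|P_Ju(t_*,x_0)|\ge\theta a_J$, while $\|P_ju(t_*)\|_\infty<\theta a_j$ for $J^{1/4}\le j<J$. By (19) and Lemma 5(b), both $u(t_*)$ and $v(t_*)$ satisfy (4) with $\theta_1$.

By Lemma 5(b), there is $\phi$ with $\|\nabla\phi\|_2\le1$ such that
$$\langle\nabla w,\nabla\phi\rangle=\gamma\,a_J^{-1}(P_J-P_0)w(x_0)\qquad\text{for all }w\in H^1,$$
where we choose $|\gamma|=1$ so that $\gamma P_Ju(t_*,x_0)>0$. The real part of this pairing is at least $\theta-\sigma$ for $w=u(t_*)$, and at least $\theta-2\sigma$ for $w=v(t_*)$.

Put $\phi_s=e^{i(s-t_*)\Delta}\phi$. Theorem 3, started at the time $t_*$, gives
$$\operatorname{Re}\langle\nabla w(s),\nabla\phi_s\rangle\ge\theta-3\sigma\qquad\text{for }w\in\{u,v\},\ t_*\le s\le t.$$
Expanding the square and using $H(w)\le E$, we obtain for both solutions
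$$\|\nabla(w(s)-\theta\phi_s)\|_2^2+\int G(w(s))\le E-\theta^2+6\sigma,\qquad t_*\le s\le t.\tag{20}$$
By the triangle inequality,
$$\limsup_{\delta\to0}\omega(E,\delta)\le2\sqrt{(E-\theta^2+6\sigma)_+}.$$
Now let $\theta\to1$ and $\sigma\to0$. ///

**The uniform continuity in Theorem 2.** Take $E=1$ in the preceding argument, and put $\varrho=1-\theta^2+6\sigma$. Only the $L^2$ distance in the second case remains to be estimated.

By (20), $\|(1-P_0)(u-v)(t)\|_2\le C\sqrt\varrho$. By Duhamel's formula, (19) and the boundedness of $P_0$ from $L^1$ to $L^2$,
$$\|P_0(u-v)(t)\|_2\le C_0\delta+C\int_{t_*}^t\big(\|f(u)\|_1+\|f(v)\|_1\big)ds.$$
Divide $[t_*,t]$ into at most $1+Tr_n^{-2}$ intervals of length at most $r_n^2$. By Corollary 8(a) and (20), the last integral is at most $C(n^{-1/2}+\sqrt{n\varrho})$ for every large $n$. Here $C$ is independent of $\theta$ and $\sigma$. Choosing first $n$ large, then $\varrho$ small, and finally $\delta$ small, we obtain uniform continuity on smooth data.

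Now let $u_0\in H^1$ satisfy $H(u_0)\le1$ and $\|u_0\|_2\le M$. By Jensen's inequality the smooth functions $P_ju_0$ satisfy the same bounds, and they converge to $u_0$ in $H^1$. Their solutions are global and smooth by [CIMM], and we have just shown that they form a Cauchy sequence in $C([0,T];H^1)$.

By Trudinger's inequality, $f$ is continuous from $H^1$ to $L^1_{\rm loc}$, so the limit solves (1). By the uniqueness result in [CIMM], it is the solution with datum $u_0$. Uniform continuity therefore extends to all such data. ///

## 7. Proof of the sharpness statements

Fix a radial $\zeta\in C_c^\infty(\{|y|<2\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|y|\le1$. Fix also a real $\chi\in C_c^\infty(\{|y|<1\})$ with $\|\chi\|_2=1$. For large $L$ put
$$\Psi(y)=\frac1L\int_0^L\zeta(e^{-\tau}y)\,d\tau.$$
This is a smoothed Moser function. It equals $1$ for $|y|\le1$ and vanishes for $|y|\ge2e^L$. With $\ell=\log^+(|y|/2)$, we have
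$$0\le\Psi\le1-\ell/L\quad\text{for }|y|\le2e^L,\qquad|\nabla^k\Psi|\le C_k/L\quad\text{for }k\ge1.\tag{21}$$
Moreover $y\cdot\nabla\Psi=L^{-1}\big(\zeta(y)-\zeta(e^{-L}y)\big)$. Setting $\zeta_1=|y|^{-2}y\cdot\nabla\zeta\in C_c^\infty$, we deduce that
$$\|\nabla\Psi\|_2^2\le\frac{2\pi(L+1)}{L^2},\qquad L\Delta\Psi=\zeta_1(y)-e^{-2L}\zeta_1(e^{-L}y).\tag{22}$$

Let $h,\xi,\epsilon$ be positive functions of $L$ such that, as $L\to\infty$,
$$hL\ge1,\qquad h\xi\to0,\qquad h\xi^2\to\infty,\qquad\epsilon\to0,\qquad\epsilon\xi\to\infty.\tag{23}$$
In particular $\xi\to\infty$ and $h\to0$. Put $\alpha=\epsilon\xi/\sqrt{8\pi L}$.

For $\kappa\in\{1,\frac12\}$, define $\nu=\nu_\kappa$ and $\lambda=\lambda_\kappa>0$ by
$$\nu e^\nu=\kappa h^{-1}e^{2L},\qquad4\pi\lambda^2=\nu.$$
Then
$$\nu=2L-\log(2hL/\kappa)+o(1).\tag{24}$$
Let $u_\kappa$ be the solution of (1) with datum
$$u_\kappa(0,x)=\lambda\Psi(y)+\frac\epsilon{4\pi\lambda}\,\chi(y)e^{i\xi y_1},\qquad y=e^Lx.$$
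This datum belongs to $C_c^\infty(\{|x|<2\})$.

**Lemma 10.** *Assume (23). For large $L$, both solutions exist on $[0,t_L]$, where $t_L=2\pi he^{-2L}$. Moreover $\|u_\kappa(0)\|_2\to0$, and*
$$H(u_\kappa)\le1-\frac{\log(hL)}{2L}+\frac{C_*}{hL}+(1+o(1))\alpha^2,\tag{25}$$
$$\|u_1(0)-u_{1/2}(0)\|_{H^1}\le C(1+\alpha)/L,\tag{26}$$
$$\|\nabla u_1(t_L)-\nabla u_{1/2}(t_L)\|_2\ge(2-o(1))\alpha.\tag{27}$$
*The constants $C_*$ and $C$ depend only on $\zeta$ and $\chi$.*

**Proof.** *Step 1: the data.* The Dirichlet integral is invariant under dilations, and $\nabla\Psi=0$ on the support of $\chi$. Hence (22) and (24) give
$$\|\nabla u_\kappa(0)\|_2^2\le1-\frac{\log(hL)}{2L}+\frac1L+(1+o(1))\alpha^2.$$

For the potential energy, note that $4\pi|u_\kappa(0)|^2\le\nu\Psi^2+o(1)$. Where $\ell\le L/2$, (21) gives $1-\Psi^2\ge3\ell/(2L)$, and so $e^{\nu\Psi^2}\le e^\nu e^{-5\ell/2}$. This region contributes at most $Ce^{\nu-2L}\le C/(hL)$ to $\int G(u_\kappa(0))\,dx$.

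On the rest of the support we have $\Psi\le L^{-1}\log(2/|x|)\le\frac12$. Therefore
$$4\pi|u_\kappa(0)|^2\le\frac2L\log^2\frac2{|x|}\le\log\frac2{|x|}.$$
Since $G(z)\le2\pi|z|^4e^{4\pi|z|^2}$, this region contributes $O(L^{-2})$. This proves (25).

The bound $\Psi\le L^{-1}\log(2/|x|)$ holds on the whole support, so $\|u_\kappa(0)\|_2\to0$. By (24), $\lambda_1-\lambda_{1/2}=O(L^{-1/2})$. Since $\|\Psi(e^L\cdot)\|_{H^1}\le CL^{-1/2}$, we obtain (26).

*Step 2: the rescaled equation.* Write
$$u_\kappa(t,x)=e^{it}\Big(\lambda\Psi(y)+\frac{z(s,y)}{4\pi\lambda}\Big),\qquad s=\frac t{he^{-2L}}.$$
Then $z(0)=\epsilon\chi e^{i\xi y_1}$. With $b=e^{-\nu(1-\Psi^2)}$, equation (1) becomes
$$i\partial_sz+h\Delta z=\kappa b\Big(\Psi+\frac z\nu\Big)\exp\Big(2\Psi\operatorname{Re}z+\frac{|z|^2}\nu\Big)-h\nu\Delta\Psi.\tag{28}$$

By (21), $|\nabla^kb|\le C_kb$. Also $b\le e^{-3\ell/2}$ for $|y|\le2e^L$, and $b=e^{-\nu}$ elsewhere. Thus $b-e^{-\nu}$ and $b\Psi$ are bounded in $H^4$, uniformly in $L$. By (22), so is $\nu\Delta\Psi$.

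*Step 3: a uniform bound.* Let $\mathcal W$ be the Banach algebra of Fourier transforms of finite measures, with the total variation norm. We have $H^2\subset\mathcal W\subset L^\infty$. Dilations, conjugation, multiplication by $e^{i\xi y_1}$, and $e^{is\Delta}$ act isometrically on $\mathcal W$. Hence $\Psi$, $b$, $\nu\Delta\Psi$ and $\Delta(b\Psi)$ are uniformly bounded in $\mathcal W$, and $\|z(0)\|_{\mathcal W}\le C\epsilon$.

Put $w=z+i\kappa s\,b\Psi$, so that $\operatorname{Re}w=\operatorname{Re}z$. As long as $s\le2\pi$ and $\|w\|_{\mathcal W}\le1$, equation (28) and the power series of the exponential give
$$\|i\partial_sw+h\Delta w\|_{\mathcal W}\le C\big(\|w\|_{\mathcal W}+h+L^{-1}\big).$$
By Gronwall's inequality and continuity, $\|w\|_{\mathcal W}\le C(\epsilon+h)$ for $s\le2\pi$. In particular the solution stays bounded, so it exists up to the time $t_L$. Uniformly on $[0,2\pi]\times\mathbb R^2$,
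$$|z|\le C,\qquad\operatorname{Re}z=o(1).\tag{29}$$

*Step 4: the phase of the wave.* Put $p=\partial_{y_1}z$ and differentiate (28). The terms which do not contain $p$ are bounded by $C\big(|\nabla b|+|\nabla\Psi|+|\nu\nabla\Delta\Psi|\big)$, by (29). Using (29) also for the coefficients of $p$ and $\bar p$, we find
$$i\partial_sp+h\Delta p=\kappa b\Psi^2(p+\bar p)+\mathcal R,\qquad\|\mathcal R\|_2\le o(1)\|p\|_2+C.\tag{30}$$

Let
$$q=i\epsilon\xi\,\chi\,e^{i(\xi y_1-h\xi^2s-\kappa s)},\qquad\|q\|_2=\epsilon\xi.$$
Since $h\xi\to0$, the following identities hold with errors measured in $L^2$:
$$(i\partial_s+h\Delta)q=\kappa q+o(\epsilon\xi),\qquad(i\partial_s+h\Delta)\bar q=-(2h\xi^2+\kappa)\bar q+o(\epsilon\xi).$$
Define
$$\tilde q=q-\frac\kappa{2h\xi^2+\kappa}\,\bar q.$$
Since $h\xi^2\to\infty$, we have $\tilde q=q+o(\epsilon\xi)$. Since $b\Psi^2=1$ on the support of $\chi$,
$$(i\partial_s+h\Delta)\tilde q=\kappa b\Psi^2\big(\tilde q+\overline{\tilde q}\big)+o(\epsilon\xi).$$
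We also have $\|p(0)-\tilde q(0)\|_2=o(\epsilon\xi)$, and the constant $C$ in (30) is $o(\epsilon\xi)$. As $0\le b\Psi^2\le1$, Gronwall's inequality in $L^2$ gives
$$\sup_{0\le s\le2\pi}\|p-q\|_2=o(\epsilon\xi).$$

At $s=2\pi$, the factor $e^{-i\kappa s}$ equals $1$ for $\kappa=1$ and $-1$ for $\kappa=\frac12$. The two functions $q$ are therefore opposite at that time. Since $4\pi\lambda_\kappa=(1+o(1))\sqrt{8\pi L}$, we conclude that
$$\|\partial_{x_1}(u_1-u_{1/2})(t_L)\|_2\ge(2-o(1))\alpha-|\lambda_1-\lambda_{1/2}|\,\|\nabla\Psi\|_2.$$
The last term is $O(1/L)$, which is $o(\alpha)$. This proves (27). ///

**The lower bound in Theorem 1.** Let $E>1$ and fix $0<\alpha<\sqrt{E-1}$. Take
$$h=L^{-3/4},\qquad\xi=L^{5/8},\qquad\epsilon=\alpha\sqrt{8\pi}\,L^{-1/8}.$$
Then (23) holds. By (25), $H(u_\kappa)\le1+\alpha^2+o(1)$, so both solutions are admissible for large $L$. By (26) and (27),
$$\liminf_{\delta\to0}\omega(E,\delta)\ge2\alpha.$$
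Letting $\alpha\to\sqrt{E-1}$ and using Section 6, we obtain (2). A diagonal choice of $\alpha$ and $L$ gives the sequences in the statement. ///

**The lower bound in Theorem 2.** Take
$$h=\frac{8C_*}{\log L},\qquad\xi=(\log L)^{3/4},\qquad\epsilon=\sqrt\pi\,(\log L)^{-1/4}.$$
Then (23) holds, and $\alpha^2=(\log L)/(8L)$. By (25),
$$H(u_\kappa)\le1-\Big(\frac12-\frac18-\frac18-o(1)\Big)\frac{\log L}L<1$$
for large $L$. By (26) and (27), $\omega(1,C/L)\ge\sqrt{(\log L)/(8L)}$ for all large $L$. Taking $L=C/\delta$ gives (3). ///
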